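# A SHORT PROOF OF THE CENTRAL LIMIT THEOREM FOR KERNEL ESTIMATORS OF GREEKS

Claude

*Autonomous unpublished manuscript*

Elie, Fermanian and Touzi estimate the gradient of $\lambda\mapsto\mathbb E[\phi(Z(\lambda))]$ by randomizing the parameter and smoothing with a kernel, and they show that their estimators are asymptotically Gaussian. We obtain this result from one dominated convergence lemma, which gives the limit of the characteristic function directly. No moment of order above two is estimated, no central limit theorem is quoted, and no derivative is taken under an integral sign. The same argument covers both single kernel estimators and the randomizing distributions with shrinking support.

The centered limit theorem is proved under weaker assumptions than the original ones. The removal of the bias is proved under a domination condition, which follows from the original assumptions when the payoff is integrable. An example with a digital payoff shows that the original statement is false for general bounded payoffs unless some such condition is added.

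**1. Introduction.** Consider random vectors $Z(\lambda)$ in $\mathbb R^n$, indexed by $\lambda\in\mathbb R^d$, and a bounded measurable function $\phi$. The quantity to be estimated is
$$\beta:=\nabla V^\phi(\lambda^0),\qquad\text{where } V^\phi(\lambda):=\mathbb E[\phi(Z(\lambda))].$$
When $\phi$ is the payoff of an option, $V^\phi$ is a price and the components of $\beta$ are its *Greeks*.

The likelihood ratio method of Broadie and Glasserman [3] computes $\beta$ by simulation when the density of $Z(\lambda)$ is known. The method of Fournié et al. [6] dispenses with the density, but requires the calculation of a Malliavin weight. Elie, Fermanian and Touzi [5] proposed kernel estimators which need neither, because the parameter itself is drawn at random around $\lambda^0$. A related estimator with two kernels was analyzed by Elie [4] and is not considered here.

The main result of [5], Theorem 4.1 there, concerns an estimator $\hat\beta_N$ built from $N$ simulations, a bandwidth $h$ and a kernel of order $p$. Its first part states that $\sqrt{Nh^{d+2}}(\hat\beta_N-\mathbb E[\hat\beta_N])$ has a Gaussian limit. Its second part replaces $\mathbb E[\hat\beta_N]$ by $\beta$ when $Nh^{d+2+2p}\to0$. The proof expands the bias by differentiating $p$ times under an integral, and deduces an expansion of the variance. It then bounds a moment of order $\delta>2$, and concludes with Lyapounov's theorem and the Cramér–Wold device. This is the usual scheme for kernel estimators; see Parzen [8] and Schuster [11]. In its shortest form, the higher moment is replaced by a uniform bound on the summands, as in Baraket et al. [1] for another kernel estimator. One then still computes the variance and appeals to the Lindeberg–Feller theorem.

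Our purpose is to give a more direct proof, which rests on two observations. First, after the parameter is rescaled, the law of one observation in the kernel window is asymptotically a multiple of a fixed product measure (Lemma 3.1). Testing this convergence against $e^{iy}-1-iy$ gives the Gaussian limit in a few lines, without any prior knowledge of the bias or the variance. Second, the bias can be expanded for each fixed value $z$ of the underlying, before integrating in $z$. The intermediate Taylor terms then vanish pointwise, and only one remainder has to be integrated.

The ingredients are classical. Lemma 3.1 is a version of Bochner's lemma, as used in [8], combined with Scheffé's lemma [10]. The function $e^{iy}-1-iy$ comes from Kolmogorov's representation of infinitely divisible laws; see Section 28 of Billingsley [2]. Rescaling inside an exponential moment is familiar from the large deviations of kernel estimators, for instance in Mokkadem, Pelletier and Thiam [7]. The integration by parts is that of [5], and the use of higher order kernels to reduce the bias of a gradient estimator goes back at least to Polyak and Tsybakov [9].

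One point of the original statement needs a correction. Its regularity assumption does not justify the differentiation under the integral for every bounded payoff, and the second part of the theorem can then fail. We therefore make the missing domination condition explicit. It plays no role in the first part.

Section 2 recalls the estimators. The proofs are in Section 3, where Sections 3.1 and 3.2 contain the whole proof of the main theorem. The counterexample is given in Section 4.

**2. The randomized sample and the kernel estimators.** We keep the framework of [5]. The vector $Z(\lambda)$ has a density $f(\lambda,\cdot)$, we write $Z^0:=Z(\lambda^0)$, and the likelihood ratio formula
$$\beta=\int\phi(z)\nabla_\lambda f(\lambda^0,z)\,dz \tag{2.1}$$
is assumed to hold, with an absolutely convergent integral. Given a probability density $\ell$ on $\mathbb R^d$ with $\ell(0)>0$, one simulates independent pairs $(\Lambda_j,Z_j)_{j\le N}$ with density $\ell(\lambda^0-\lambda)f(\lambda,z)$.

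Let $K$ be a kernel and let $h=h_N>0$ be a bandwidth which tends to $0$. We set
$$U_j:=\frac{\lambda^0-\Lambda_j}{h},\qquad w:=\frac{\ell}{\ell(0)},\qquad q:=\ell(0)h^d.$$
A generic pair $(U,Z)$ then has the density
$$q\,w(hu)\,f(\lambda^0-hu,z). \tag{2.2}$$
In this notation, the estimator (3.9) of [5] reads
$$\hat\beta_N=\frac1{Nqh}\sum_{j=1}^N\phi(Z_j)k_h(U_j),\qquad k_h(u):=\nabla K(u)+hK(u)\frac{\nabla w}{w}(hu). \tag{2.3}$$
Their second estimator $\check\beta_N$ is obtained by replacing $k_h$ with
$$\check k_h(u):=\nabla K(u)+hK(u)\nabla w(0).$$

**3. Asymptotic results.** The condition on the kernel is the same as in [5].

ASSUMPTION K. *The function $K$ is $C^1$ on $\mathbb R^d$ with compact support $\mathcal K$, and $\int K=1$. It has order $p\ge2$, so that $\int u^\alpha K(u)\,du=0$ for all multi-indices with $0<|\alpha|<p$.*

ASSUMPTION R. *The density $\ell$ is $p+1$ times differentiable near $0$. The functions $f(\cdot,z)$ are $p+1$ times differentiable on a common neighborhood of $\lambda^0$.*

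For small $h$, the functions $k_h$ are then uniformly bounded and vanish outside $\mathcal K$, and they converge to $\nabla K$. We write $A^\otimes:=AA'$ and
$$\Gamma:=\mathbb E[\phi^2(Z^0)]\int\nabla K^\otimes,\qquad \Sigma:=\frac{\Gamma}{\ell(0)}.$$
The bias will be expressed through
$$g(\lambda,z):=w(\lambda^0-\lambda)\nabla_\lambda f(\lambda,z),\qquad 
\xi(z):=(-1)^p\sum_{|\alpha|=p}\frac{\partial_\lambda^\alpha g(\lambda^0,z)}{\alpha!}\int u^\alpha K(u)\,du.$$
The next condition is used for the bias only.

ASSUMPTION D. *There is a measurable function $M\geq 0$ with $\int|\phi|M<\infty$ such that*
$$|\nabla^p_\lambda g(\lambda,z)-\nabla_\lambda^p g(\lambda^0,z)|\le M(z)$$
*for all $\lambda$ in some neighborhood of $\lambda^0$ and all $z$ with $\phi(z)\ne0$.*

REMARK 3.1. Assumption R1 of [5] contains Assumption R. It requires in addition that $\nabla_\lambda^k g$, $k\le p$, be continuous at $\lambda^0$, uniformly for $z$ in a neighborhood of the support of $\phi$. Hence R1 implies D, with $M=1$, whenever $\phi$ is Lebesgue integrable, and in particular when $\phi$ has compact support. Assumption D also holds for every bounded $\phi$ if the derivatives $\nabla_\lambda^kf$, $1\le k\le p+1$, are bounded near $\lambda^0$ by an integrable function of $z$. This is the case for the Delta of a European option in the Black–Scholes model.

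Besides calculus and the basic theorems of integration, we use two standard facts. The first is Lévy's continuity theorem: pointwise convergence of characteristic functions on $\mathbb R^d$ to the characteristic function of a law implies weak convergence to that law ([2], Section 29). The second is Scheffé's lemma: if nonnegative integrable functions $a_k$ converge pointwise to an integrable function $a$, and $\int a_k\to\int a$, then $\int|a_k-a|\to0$.

3.1. *The law of one rescaled observation.*

LEMMA 3.1. *Let Assumptions* K *and* R *hold. Let $F_N(u,z)$ be uniformly bounded measurable functions which vanish for $u\notin\mathcal K$ and converge pointwise to $F$. Then*
$$\frac1q\,\mathbb E[F_N(U,Z)]\longrightarrow\int\mathbb E[F(u,Z^0)]\,du.$$

PROOF. By (2.2), the left-hand side equals
$$\int_{\mathcal K}w(hu)\Big(\int F_N(u,z)f(\lambda^0-hu,z)\,dz\Big)du.$$
For each $u$, Scheffé's lemma gives $f(\lambda^0-hu,\cdot)\to f(\lambda^0,\cdot)$ in $L^1$. The inner integral therefore tends to $\mathbb E[F(u,Z^0)]$. It is uniformly bounded, and $w(hu)\to1$ uniformly on $\mathcal K$, so dominated convergence applies. $\square$

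Denote by $X:=\phi(Z)k_h(U)$ a generic summand of (2.3). Since $\int\nabla K=0$, the choice $F_N=\phi k_h$ gives $\mathbb E[X]=o(q)$. As $q$ is bounded, it follows that
$$|\mathbb E[X]|^2/q\longrightarrow0. \tag{3.1}$$

3.2. *Asymptotic results for the first estimator.* We begin with the bias and the variance. The first part of the theorem below does not depend on them.

PROPOSITION 3.1. *Under Assumptions* K *and* R, *we have $Nh^{d+2}\,\mathbb V\mathrm{ar}[\hat\beta_N]\to\Sigma$. If Assumption* D *also holds, then $\phi\xi$ is integrable and*
$$\mathbb E[\hat\beta_N]-\beta=C_1h^p+o(h^p),\qquad C_1:=\int\phi(z)\xi(z)\,dz.$$

PROOF. By (3.1) and Lemma 3.1 with $F_N=(\phi k_h)^\otimes$,
$$Nqh^2\,\mathbb V\mathrm{ar}[\hat\beta_N]=\mathbb V\mathrm{ar}[X]/q\longrightarrow\Gamma,$$
which is the first claim.

For the bias, note that $k_h(u)w(hu)=\nabla_u\{K(u)w(hu)\}$. Fubini's theorem and an integration by parts in $u$ give $\mathbb E[\hat\beta_N]=\int\phi(z)B_h(z)\,dz$, where
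$$B_h(z):=\frac1h\int k_h(u)w(hu)f(\lambda^0-hu,z)\,du=\int K(u)\,g(\lambda^0-hu,z)\,du. \tag{3.2}$$
Fix $z$ and expand $g(\cdot,z)$ to order $p$ at $\lambda^0$. The terms of degrees $1,\dots,p-1$ integrate to zero against $K$, so that
$$B_h(z)=\nabla_\lambda f(\lambda^0,z)+h^p\xi(z)+h^pr_h(z). \tag{3.3}$$
Peano's form of the remainder shows that $r_h(z)\to0$. Lagrange's form, applied to each component, shows that $|\phi r_h|\le C|\phi|M$ for $h\le h_0$, where $C$ and $h_0$ do not depend on $z$.

Now multiply (3.3) by $\phi$. The term $\phi\xi$ is integrable because the other three terms are. Integrating in $z$, we conclude by (2.1) and dominated convergence. $\square$

The following statement is Theorem 4.1 of [5], with the correction announced in the Introduction. That theorem assumes $Nh^{d+2}\to\infty$ and treats the case $c=0$; its proof already shows that $Nh^d\to\infty$ is the relevant condition.

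THEOREM 3.1. (i) *Let Assumptions* K *and* R *hold, and suppose that $h\to0$ and $Nh^d\to\infty$. Then*
$$\sqrt{Nh^{d+2}}\,(\hat\beta_N-\mathbb E[\hat\beta_N])\longrightarrow\mathcal N(0,\Sigma)\qquad\text{in distribution.}$$

(ii) *Suppose also that Assumption* D *holds and that $Nh^{d+2+2p}\to c\in[0,\infty)$. Then*
$$\sqrt{Nh^{d+2}}\,(\hat\beta_N-\beta)\longrightarrow\mathcal N(\sqrt c\,C_1,\Sigma)\qquad\text{in distribution.}$$

PROOF. Fix $t\in\mathbb R^d$ and set
$$Y:=\frac{t'X}{\sqrt{Nq}},\qquad \mu:=\mathbb E[Y],\qquad \rho(y):=e^{iy}-1-iy.$$
Recall that $|\rho(y)|\le y^2/2$, and that $\rho(y)/y^2\to-1/2$ as $y\to0$. By independence, the characteristic function of $\sqrt{Nqh^2}(\hat\beta_N-\mathbb E[\hat\beta_N])$ at $t$ is
$$\big(\mathbb E[e^{i(Y-\mu)}]\big)^N=\Big(1+e^{-i\mu}\big\{\mathbb E[\rho(Y)]-\rho(\mu)\big\}\Big)^N. \tag{3.4}$$
By (3.1) we have $N\mu^2\to0$, so $e^{-i\mu}\to1$ and $N\rho(\mu)\to0$. Next, consider
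$$F_N(u,z):=Nq\,\rho\Big(\frac{\phi(z)\,t'k_h(u)}{\sqrt{Nq}}\Big).$$
These functions are bounded by $\frac12(\phi\,t'k_h)^2$, and they converge to $-\frac12(\phi\,t'\nabla K)^2$ because $Nq\to\infty$. Lemma 3.1 yields
$$N\,\mathbb E[\rho(Y)]\longrightarrow-\tfrac12\,t'\Gamma t.$$
Hence (3.4) tends to $\exp(-\frac12t'\Gamma t)$. Since $q=\ell(0)h^d$, Lévy's continuity theorem proves (i).

Part (ii) follows by adding the deterministic sequence $\sqrt{Nh^{d+2}}(\mathbb E[\hat\beta_N]-\beta)$, which tends to $\sqrt c\,C_1$ by Proposition 3.1. $\square$

REMARK 3.2. For $c=0$, the last step needs only a bias of order $O(h^p)$. The conclusion (ii) therefore holds, with or without Assumption D, whenever the bias expansion asserted in Proposition 4.1 of [5] is valid.

REMARK 3.3. The proof also covers unbounded payoffs, such as calls, with no moment of order above two. Keep (2.1), and suppose that $\lambda\mapsto\mathbb E[\phi^2(Z(\lambda))]$ is finite near $\lambda^0$ and continuous at $\lambda^0$. Scheffé's lemma then applies to $(1+\phi^2)f(\lambda,\cdot)$, so Lemma 3.1 holds under the bound $|F_N|\le C(1+\phi^2)$. Our three choices of $F_N$ satisfy this bound, and nothing else changes.

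3.3. *The gradient of the price estimator.* We turn to $\check\beta_N$, which is the subject of Proposition 4.2 and Theorem 4.2 in [5]. Set
$$\check g(\lambda,z):=\nabla_\lambda\{w(\lambda^0-\lambda)f(\lambda,z)\}+\nabla w(0)\,w(\lambda^0-\lambda)f(\lambda,z).$$

THEOREM 3.2. *Proposition* 3.1 *and Theorem* 3.1 *hold for $\check\beta_N$, with $\check g$ in place of $g$ in Assumption* D *and in the definition of $\xi$.*

PROOF. The functions $\check k_h$ are uniformly bounded, vanish outside $\mathcal K$ and converge to $\nabla K$. Outside (3.2), no other property of $k_h$ was used. In (3.2), integrating by parts the term which contains $\nabla K$ now produces $\check g$ instead of $g$. This function is $p$ times differentiable in $\lambda$ and satisfies $\check g(\lambda^0,z)=\nabla_\lambda f(\lambda^0,z)$, so (3.3) and the rest of the proof are unchanged. $\square$

3.4. *Randomizing distributions with shrinking support.* Suppose that $\mathcal K\subset[-1,1]^d$ and that
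$$\ell(x)=\ell(0)\,e^{\theta'x}\,\mathbf 1_{[-\epsilon,\epsilon]^d}(x),$$
where $\theta\in\mathbb R^d$ is fixed and $\epsilon=\epsilon_N\ge h$. The constant $\ell(0)$ now depends on $N$. We take $w(x):=e^{\theta'x}$ in the definitions of $k_h$ and $g$, so that $\hat\beta_N=\check\beta_N$.

THEOREM 3.3. *Let Assumption* K *hold, and let $f$ be as in Assumption* R.

(i) *We have $Nqh^2\,\mathbb V\mathrm{ar}[\hat\beta_N]\to\Gamma$. If $Nq\to\infty$, then $\sqrt{Nqh^2}(\hat\beta_N-\mathbb E[\hat\beta_N])\to\mathcal N(0,\Gamma)$ in distribution.*

(ii) *Under Assumption* D, *the bias is $C_1h^p+o(h^p)$. If moreover $Nqh^{2p+2}\to0$, then $\mathbb E[\hat\beta_N]$ may be replaced by $\beta$ in* (i).

PROOF. Formula (2.2) remains valid for $u\in\mathcal K$, with a function $w$ which does not depend on $N$. The sequence $q$ is bounded, because
$$q\int_{\mathcal K}w(hu)\,du=\mathbb P[U\in\mathcal K]\le1$$
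and the integral tends to the volume of $\mathcal K$. The proofs above, written in terms of $q$ and $\Gamma$, use nothing else about $\ell$. $\square$

For $\theta=0$ and $\epsilon=h$ we have $q=2^{-d}$. This gives the rate $\sqrt{Nh^2}$ and the covariance $2^d\Gamma$ of Theorem 4.3 in [5].

**4. The need for a domination condition.** We finally show that Assumptions K and R1 of [5] do not suffice to remove the bias. Take $d=n=1$, $\lambda^0=0$ and the digital payoff $\phi(z)=\mathbf 1_{\{z>0\}}$. Let $K(u)=\frac{15}{16}(1-u^2)^2\mathbf 1_{\{|u|\le1\}}$, which has order $p=2$, and let $\ell$ be a smooth density which is constant and positive near $0$. Define
$$f(\lambda,z):=\frac34\,|z|^{-5/2}\Big(1+\frac{\sin\lambda z}{2|z|}\Big)\mathbf 1_{\{|z|\ge1\}}.$$

PROPOSITION 4.1. *This model satisfies* (2.1) *and Assumptions* K *and* R1 *of* [5], *and its score at $\lambda^0$ is bounded. For $h=N^{-1/6}$, we have $Nh^{d+2}\to\infty$ and $Nh^{d+2+2p}\to0$, but*
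$$\sqrt{Nh^{d+2}}\,(\hat\beta_N-\beta)\longrightarrow\mathcal N(-\kappa,\Sigma)\qquad\text{in distribution, for some }\kappa>0.$$

PROOF. The function $f(\lambda,\cdot)$ is nonnegative. It integrates to one because the term containing the sine is odd in $z$. For $k\ge1$ and $|z|\ge1$,
$$\partial_\lambda^kf(\lambda,z)=\tfrac38\,|z|^{-7/2}z^k\sin(\lambda z+k\pi/2).$$
In particular $|\partial_\lambda f|\le\frac38|z|^{-5/2}$, which gives (2.1) for every bounded payoff, and the score at $0$ is $\frac12\operatorname{sign}(z)$. For $k\le3$ and $|z|\ge1$,
$$|\partial_\lambda^kf(\lambda,z)-\partial_\lambda^kf(0,z)|\le\tfrac38|z|^{-1/2}\min(2,|\lambda z|)\le|\lambda|^{1/2}.$$
Since $f$ vanishes for $|z|<1$ and $\ell$ is constant near $0$, Assumption R1 holds, with uniformity over all $z\in\mathbb R$.

Identity (3.2) does not use Assumption D. Together with the substitution $y=hz$, it gives, for small $h$,
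$$\mathbb E[\hat\beta_N]-\beta=-\frac38\,h^{3/2}\int_h^\infty y^{-5/2}\int K(u)(1-\cos uy)\,du\,dy.$$
The inner integral is positive for $y>0$ and is $O(\min(1,y^2))$. Hence the bias is equivalent to $-\kappa h^{3/2}$ for some $\kappa\in(0,\infty)$. As $\sqrt{Nh^3}\,h^{3/2}=1$, the result follows from Theorem 3.1(i). $\square$

In this example $\check\beta_N=\hat\beta_N$ for small $h$, so the same obstruction applies to the second estimator. It also applies to the uniform randomizing distribution on $[-h,h]$, for which the bias is unchanged and one takes $h=N^{-1/5}$.
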